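\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Ergodic measures and the small boundary property]{Ergodic measures, random walk averages and the small boundary property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha:G\curvearrowright X$ be a continuous action of a countable group on a compact metrizable space, and suppose that its set $E_G(X)$ of ergodic invariant probability measures is compact and zero-dimensional. Ma proved that $\alpha$ has the small boundary property when $G$ is infinite and amenable and $\alpha$ is minimal and free. We give a proof of about one page which needs none of these additional assumptions and uses neither $C^*$-algebras nor towers. The main step is an application of Dini's theorem to random walk averages. The same step yields Ma's results on almost finiteness and on the classification of crossed products. Finally, it gives a short proof, and an extension, of the theorem of Kerr, Kopsacheilis and Petrakos for finite-dimensional $E_G(X)$.
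\end{abstract}

\maketitle

\section{Introduction}

A minimal free action of a countably infinite amenable group $G$ on a compact metrizable space $X$ gives rise to a simple nuclear $C^*$-algebra $C(X)\rtimes_rG$. Whether this algebra falls within the Elliott classification programme depends on whether it is $\mathcal Z$-stable. Kerr \cite{Kerr} showed that a dynamical condition, almost finiteness, suffices for $\mathcal Z$-stability. Kerr and Szab\'o \cite{KS} then split almost finiteness into two parts, dynamical comparison and the small boundary property.

The small boundary property goes back to Shub and Weiss \cite{SW} and Lindenstrauss and Weiss \cite{LW}. A counting argument shows that it holds when the set $E_G(X)$ of ergodic measures is countable. One may ask whether, for actions as above, it holds whenever $E_G(X)$ is compact, that is, whenever the invariant measures form a Bauer simplex. Ma \cite{Ma} proved this for zero-dimensional $E_G(X)$. His proof passes to the traces of the crossed product, and combines a theorem of Lin \cite{Lin} built on Cuntz--Pedersen theory \cite{CP}, an orthogonalization lemma of Toms, White and Winter \cite{TWW}, the Ornstein--Weiss tower theorem, and an inductive criterion due to Szab\'o. Kerr, Kopsacheilis and Petrakos \cite{KKP} extended the result to minimal actions of arbitrary countably infinite groups with $E_G(X)$ compact and finite-dimensional. They avoid the crossed product by developing Cuntz--Pedersen theory equivariantly, and they retain the orthogonalization lemma and the use of towers. Elliott and Niu \cite{EN2} removed the restriction on the dimension for minimal free actions with the uniform Rokhlin property.

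In this paper we prove Ma's theorem without any of these tools. Run a lazy symmetric random walk on $G$ for $n$ steps and apply it to a point $x$. Its distribution $\pi_n(x)$ is a probability measure on $X$ which depends continuously on $x$. If $x$ is drawn from an ergodic measure $\mu$, then the mean square distance from $\pi_n(x)$ to $\mu$ \emph{decreases} to zero, so by Dini's theorem the convergence is uniform on a compact $E_G(X)$. A choice that depends continuously on $\mu$ can therefore be made to depend continuously on $x$, at the cost of a set of uniformly small measure. For the small boundary property, the only choice to be made is that of a null level set of a given function.

Let $\mathfrak C$ denote the class of unital, simple, separable, nuclear, stably finite, infinite-dimensional $C^*$-algebras which have finite nuclear dimension and satisfy the UCT. The Elliott invariant is complete on $\mathfrak C$ \cite{EGLN,GLN,TiWW}. The next three statements contain Theorem 1.1, Theorem 1.2 and Corollary 1.3 of \cite{Ma}, respectively.

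\begin{theorem}\label{T-sbp}
Every continuous action of a countable group $G$ on a compact metrizable space $X$ for which $E_G(X)$ is compact and zero-dimensional has the small boundary property.
\end{theorem}

\begin{theorem}\label{T-af}
Let $\alpha:G\curvearrowright X$ be a free continuous action of a countably infinite amenable group on a compact metrizable space, with $E_G(X)$ compact and zero-dimensional. If $\alpha$ has $m$-comparison for some $m\geq0$, then it is almost finite. If moreover $\alpha$ is minimal, then $C(X)\rtimes_rG$ is $\mathcal Z$-stable and lies in $\mathfrak C$.
\end{theorem}

\begin{corollary}\label{C-Z}
If a minimal homeomorphism of an infinite compact metrizable space $X$ has $E_{\mathbb Z}(X)$ compact and zero-dimensional, then $C(X)\rtimes_r\mathbb Z\in\mathfrak C$.
\end{corollary}

One further page of argument recovers the main theorem of \cite{KKP}, with minimality weakened to the absence of finite orbits and finite dimension weakened to property C. We do not settle the case of a general Bauer simplex.

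\begin{theorem}\label{T-C}
Let a countable group $G$ act continuously, with no finite orbits, on a compact metrizable space $X$. If $E_G(X)$ is compact and has finite covering dimension, or more generally property C, then the action has the small boundary property.
\end{theorem}

Several ingredients are borrowed. Partitioning $E_G(X)$ into clopen sets and separating the pieces inside $X$ is Ma's strategy, and for minimal free actions of amenable groups Corollary \ref{C-sep} is essentially his key lemma. The Baire category argument of Lemma \ref{L-baire} is that of Lindenstrauss \cite[Section 6]{Linden}; see also \cite[Section 2]{EN2}. Lemma \ref{L-key} is a uniform form of the mean ergodic theorem, and it is close in spirit to Ozawa's theorem \cite[Theorem 3]{Oz} that the continuous functions on a compact extreme tracial boundary embed centrally in the tracial completion. The simplification comes from the direct proof of that lemma and from applying it to level sets in place of towers.

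Section 2 fixes notation and recalls the definitions. Theorem \ref{T-sbp} is proved in Section 3, using only Lemma \ref{L-baire} and textbook facts. Section 4 treats Theorem \ref{T-af} and Corollary \ref{C-Z}, and Section 5 treats Theorem \ref{T-C}.

\section{Preliminaries}

From now on $\alpha:G\curvearrowright X$ is a continuous action of a countable group on a nonempty compact metric space $(X,d)$. The space $M(X)$ of Borel probability measures carries the weak* topology, and $E_G(X)\subset M_G(X)\subset M(X)$ are the sets of ergodic and of invariant measures. We write $\mu(f)=\int f\,d\mu$. Having fixed a dense sequence $(\varphi_k)_{k\geq1}$ in the unit ball of $C(X,\R)$, we metrize $M(X)$ by
\[
D(\mu,\nu)^2=\sum_{k\geq1}2^{-k}|\mu(\varphi_k)-\nu(\varphi_k)|^2 .
\]

By the ergodic decomposition, if a Borel set has measure at most $c$ for all $\mu\in E_G(X)$, then it has measure at most $c$ for all $\mu\in M_G(X)$. Every open cover of a compact zero-dimensional space is refined by a finite clopen partition. Finally, the continuous functions $\chi_k(t)=\min\{1,\max\{0,2-k|t|\}\}$ decrease to the indicator function of $\{0\}$, so that
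\begin{equation}\label{E-usc}
(f,\mu)\longmapsto\mu\{f=0\}=\inf_k\mu(\chi_k\circ f)
\end{equation}
is upper semicontinuous on $C(X,\R)\times M(X)$.

\begin{definition}[\cite{LW}]
The action $\alpha$ has the \emph{small boundary property} if the open sets $V$ with $\mu(\partial V)=0$ for all $\mu\in M_G(X)$ form a basis for the topology of $X$.
\end{definition}

\begin{lemma}\label{L-baire}
Suppose that $E_G(X)$ is compact and that, for every $\eps>0$, the set
\[
\mathcal O_\eps=\{f\in C(X,\R):\mu\{f=0\}<\eps\text{ for all }\mu\in E_G(X)\}
\]
is dense in $C(X,\R)$. Then $\alpha$ has the small boundary property.
\end{lemma}

\begin{proof}
Each $\mathcal O_\eps$ is open, because \eqref{E-usc} is upper semicontinuous and $E_G(X)$ is compact. By Baire's theorem $\bigcap_n\mathcal O_{1/n}$ is dense. Given an open set $U$ and $x\in U$, we may therefore choose $f\in\bigcap_n\mathcal O_{1/n}$ with $f(x)>0$ and $f<0$ on $X\setminus U$. Then $V=\{f>0\}$ satisfies $x\in V\subset U$. Its boundary lies in $\{f=0\}$, which is null for all ergodic measures and hence for all invariant ones.
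\end{proof}

The remaining notions are needed only in Section 4. For a finite set $K\subset G$ and $\delta>0$, a nonempty finite set $S\subset G$ is \emph{$(K,\delta)$-invariant} if $|tS\triangle S|<\delta|S|$ for all $t\in K$. A \emph{castle} is a finite family of \emph{towers} $(S_i,V_i)$, with finite \emph{shapes} $S_i\subset G$ and \emph{bases} $V_i\subset X$, such that all the \emph{levels} $sV_i$, $s\in S_i$, are pairwise disjoint.

\begin{definition}[{\cite[Section 3]{Kerr}}]
For $F\subset X$ closed and $O\subset X$ open, $F\prec_mO$ means that there are a finite open cover $\mathcal U=\mathcal U_0\sqcup\dots\sqcup\mathcal U_m$ of $F$ and elements $s_U\in G$ such that, for each $k$, the sets $s_UU$ with $U\in\mathcal U_k$ are pairwise disjoint and lie in $O$. The action has \emph{$m$-comparison} if $F\prec_mO$ whenever $\mu(F)<\mu(O)$ for all $\mu\in M_G(X)$.
\end{definition}

\begin{definition}[\cite{Kerr}, in the form of {\cite[Definition 2.4]{Ma}}]
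Call a family $\{(S_i,V_i)\}$ \emph{$(K,\delta)$-admissible} if the $V_i$ are open and $\{(S_i,\overline{V_i})\}$ is a castle with $(K,\delta)$-invariant shapes and levels of diameter less than $\delta$. A free action is \emph{almost finite} if for all $n\geq1$, finite $K\subset G$ and $\delta>0$ there are a $(K,\delta)$-admissible family $\{(S_i,V_i)\}$ and sets $S_i'\subset S_i$ with $|S_i'|\leq|S_i|/n$ such that
\[
X\setminus\bigsqcup_iS_iV_i\ \prec_0\ \bigsqcup_iS_i'V_i .
\]
\end{definition}

\begin{theorem}[Ornstein--Weiss \cite{OW}; see {\cite[Theorem 4.46]{KL}}]\label{T-OW}
Suppose that $G$ is infinite and amenable and that $\alpha$ is free. For every $\mu\in M_G(X)$, finite $K\subset G$ and $\delta,\eps>0$ there is a castle with Borel bases and $(K,\delta)$-invariant shapes whose levels have total $\mu$-measure greater than $1-\eps$.
\end{theorem}

\section{Random walk averages and the small boundary property}

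We begin with the key lemma. It says that a single continuous map recovers every ergodic measure, approximately, from most of its points.

\begin{lemma}\label{L-key}
Suppose that $E_G(X)$ is compact. For all $r,\eps>0$ there is a continuous map $\pi:X\to M(X)$ such that
\[
\mu\{x\in X:D(\pi(x),\mu)\geq r\}<\eps\qquad\text{for all }\mu\in E_G(X).
\]
\end{lemma}

\begin{proof}
Choose weights $p(s)=p(s^{-1})>0$, $s\in G$, with sum $1$ and with $p(1_G)\geq1/2$. The operator $P\varphi=\sum_sp(s)\,\varphi\circ s$ on $C(X,\R)$ preserves positivity and constants. Hence $\pi_n(x)(\varphi)=(P^n\varphi)(x)$ defines a continuous map $\pi_n:X\to M(X)$.

Let $\mu\in E_G(X)$. On $L^2(\mu)$ the operator $P$ is self-adjoint with $0\leq P\leq1$, so $P^n$ converges strongly to the projection onto the fixed vectors of $P$. Since
\[
2\langle\psi-P\psi,\psi\rangle=\sum_sp(s)\|\psi-\psi\circ s\|_{L^2(\mu)}^2,
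\]
the fixed vectors are $G$-invariant, hence constant. Thus $\|P^n(\varphi-\mu(\varphi))\|_{L^2(\mu)}$ decreases to $0$ for each $\varphi\in C(X,\R)$, and therefore so does
\[
v_n(\mu)=\int_XD(\pi_n(x),\mu)^2\,d\mu(x)=\sum_k2^{-k}\|P^n\varphi_k-\mu(\varphi_k)\|_{L^2(\mu)}^2 .
\]
The $k$th term equals $2^{-k}\big(\mu((P^n\varphi_k)^2)-\mu(\varphi_k)^2\big)$, which is continuous in $\mu$ and at most $2^{-k}$. So each $v_n$ is continuous on $E_G(X)$, and Dini's theorem gives an $n$ with $v_n<r^2\eps$ on all of $E_G(X)$. By Chebyshev's inequality we can take $\pi=\pi_n$.
\end{proof}

\begin{corollary}\label{C-sep}
Suppose that $E_G(X)$ is compact. Given pairwise disjoint nonempty closed sets $W_1,\dots,W_L\subset E_G(X)$ and $\eps>0$, there are open sets $U_1,\dots,U_L\subset X$ with pairwise disjoint closures such that $\mu(U_j)>1-\eps$ for all $\mu\in W_j$.
\end{corollary}

\begin{proof}
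Choose $r>0$ so that the $W_j$ are more than $2r$ apart, take $\pi$ from Lemma \ref{L-key}, and put $U_j=\{x:D(\pi(x),W_j)<r\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-sbp}]
Let $f\in C(X,\R)$ and $\eps,\delta>0$. By Lemma \ref{L-baire} it is enough to find an element of $\mathcal O_\eps$ within $\delta$ of $f$.

For each $\mu\in E_G(X)$ there is a $t\in[0,\delta]$ with $\mu\{f=t\}=0$, since these level sets are disjoint and uncountable in number. By upper semicontinuity, $\nu\{f=t\}<\eps/2$ for all $\nu$ near $\mu$. As $E_G(X)$ is compact and zero-dimensional, we obtain a clopen partition $W_1,\dots,W_L$ of $E_G(X)$ and numbers $t_j\in[0,\delta]$ such that $\mu\{f=t_j\}<\eps/2$ for all $\mu\in W_j$.

Take $U_1,\dots,U_L$ from Corollary \ref{C-sep} with tolerance $\eps/2$. By Tietze's theorem there is a continuous $h:X\to[0,\delta]$ equal to $t_j$ on $\overline{U_j}$ for each $j$. For $\mu\in W_j$ we have
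\[
\mu\{f-h=0\}\leq\mu\{f=t_j\}+\mu(X\setminus U_j)<\eps .
\]
Hence $f-h\in\mathcal O_\eps$.
\end{proof}

\section{Almost finiteness and crossed product $C^*$-algebras}

In this section $G$ is infinite and amenable and $\alpha$ is free. Almost finiteness in Theorem \ref{T-af} follows at once from Theorem \ref{T-sbp} and \cite[Theorem 6.1]{KS}. We give a direct argument instead, so as not to depend on that theorem. It follows the plan of \cite[Theorems 3.4 and 3.5]{Ma}, and its last step is due to Kerr \cite[Theorem 9.2]{Kerr}.

\begin{proposition}\label{P-castle}
Suppose that $E_G(X)$ is compact and zero-dimensional. For every finite $K\subset G$, $\delta>0$ and $0<\eps<1$ there is a $(K,\delta)$-admissible family $\{(S_i,V_i)\}$ with $\mu(X\setminus\bigsqcup_iS_iV_i)\leq\eps$ for all $\mu\in M_G(X)$.
\end{proposition}

\begin{proof}
Given $\mu\in E_G(X)$, take a castle of $\mu$-measure greater than $1-\eps/2$ from Theorem \ref{T-OW}. Cut its bases into finitely many Borel pieces so that all levels have diameter less than $\delta$. By inner regularity, shrink the bases to compact sets while keeping the measure above $1-\eps/2$. Small open neighbourhoods of these compact bases then give a $(K,\delta)$-admissible family. The union of its levels is open, so it has measure greater than $1-\eps/2$ for all measures near $\mu$. We thus obtain a clopen partition $W_1,\dots,W_L$ of $E_G(X)$ and $(K,\delta)$-admissible families $\mathcal C_1,\dots,\mathcal C_L$ such that the union $Y_j$ of the levels of $\mathcal C_j$ satisfies $\mu(Y_j)>1-\eps/2$ for all $\mu\in W_j$.

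Let $R$ be the union of the sets $SS^{-1}$ over all shapes $S$ in these families, and take $U_1,\dots,U_L$ from Corollary \ref{C-sep} with tolerance $\eps/(2|R|)$. Replace each tower $(S,V)$ of $\mathcal C_j$ by $(S,V\cap\bigcap_{t\in S}t^{-1}U_j)$. The new levels coming from $\mathcal C_j$ lie in $U_j$, so all the new towers together form a $(K,\delta)$-admissible family. Its levels cover every $y\in Y_j$ with $Ry\subset U_j$. For $\mu\in W_j$ the uncovered set therefore has measure at most
\[
\mu(X\setminus Y_j)+|R|\,\mu(X\setminus U_j)<\eps .
\]
The bound $\eps$ passes from $E_G(X)$ to $M_G(X)$.
\end{proof}

\begin{proof}[Proof of almost finiteness in Theorem \ref{T-af}]
Let $n$, $K$ and $\delta$ be given, and put $q=n(m+1)$. We may assume that $\delta\leq1$ and $|K|\geq q^2$. Every $(K,\delta)$-invariant set $S$ then satisfies $K\subset SS^{-1}$, so $|S|\geq q$. Take $\{(S_i,V_i)\}$ from Proposition \ref{P-castle} with $\eps=1/(4q)$. In each $S_i$ choose disjoint subsets $S_{i,0},\dots,S_{i,m}$ of cardinality $\lfloor|S_i|/q\rfloor\geq|S_i|/(2q)$, together with bijections $\beta_{i,k}:S_{i,0}\to S_{i,k}$. Their union $S_i'$ satisfies $|S_i'|\leq|S_i|/n$.

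Put $F=X\setminus\bigsqcup_iS_iV_i$ and $O=\bigsqcup_iS_{i,0}V_i$. For all $\mu\in M_G(X)$ we have
\[
\mu(O)\geq\frac{1-\eps}{2q}>\eps\geq\mu(F).
\]
So $F\prec_mO$, as witnessed by some $\mathcal U_0,\dots,\mathcal U_m$ and elements $s_U$. The open sets $U\cap s_U^{-1}tV_i$, for $0\leq k\leq m$, $U\in\mathcal U_k$ and $t\in S_{i,0}$, cover $F$. Translate each of them by $\beta_{i,k}(t)t^{-1}s_U$, which moves it into the level $\beta_{i,k}(t)V_i$. This level determines $i$, $k$ and $t$, and the translates within one level are disjoint because the sets $s_UU$, $U\in\mathcal U_k$, are disjoint. Hence $F\prec_0\bigsqcup_iS_i'V_i$.
\end{proof}

As in \cite{Ma}, the statements about crossed products now follow from known results.

\begin{theorem}\label{T-known}
Suppose in addition that $\alpha$ is minimal, and put $A=C(X)\rtimes_rG$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha$ is almost finite, then $A$ is $\mathcal Z$-stable \cite[Theorem 12.4]{Kerr}.
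\item If $G=\mathbb Z$ and $\alpha$ has the small boundary property, then $\alpha$ has mean dimension zero \cite[Theorem 5.4]{LW}, and so $A$ is $\mathcal Z$-stable \cite{EN1}.
\item The algebra $A$ is simple \cite{AS} and satisfies the UCT \cite{Tu}. If it is $\mathcal Z$-stable, then it has finite nuclear dimension \cite{CETWW}.
\end{enumerate}
\end{theorem}

\begin{proof}[End of the proofs of Theorem \ref{T-af} and Corollary \ref{C-Z}]
In Theorem \ref{T-af} the crossed product is $\mathcal Z$-stable by (i). In Corollary \ref{C-Z} the action is free, since $X$ is infinite, and the crossed product is $\mathcal Z$-stable by Theorem \ref{T-sbp} and (ii). In both cases it is unital, separable, nuclear and infinite-dimensional. It is stably finite because an invariant measure, having full support, induces a faithful trace. By (iii) it lies in $\mathfrak C$.
\end{proof}

\section{Ergodic measure spaces of higher dimension}

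A compact metrizable space has \emph{property C} if for every sequence $(\mathcal U_k)_{k\geq1}$ of open covers there are families $\mathcal V_k$ of pairwise disjoint open sets such that each member of $\mathcal V_k$ lies in a member of $\mathcal U_k$ and $\bigcup_k\mathcal V_k$ is a cover. All finite-dimensional compact metrizable spaces have this property, and so do the countable-dimensional ones \cite{AG}. Clopen partitions are no longer available, and we patch the local choices together by taking a minimum.

\begin{proof}[Proof of Theorem \ref{T-C}]
Let $f\in C(X,\R)$ and $\eps,\delta>0$. By Lemma \ref{L-baire} it suffices to find $g\in\mathcal O_\eps$ with $\|g-f\|\leq3\delta$. For $h\in C(X,\R)$ put $a_h(\nu)=\sup_t\nu\{h=t\}$. This is upper semicontinuous in $\nu$, by \eqref{E-usc} and the compactness of $h(X)$.

We first claim that for each $\mu\in E_G(X)$ there is an $h$ with $\|h-f\|<\delta$ and $a_h(\mu)=0$. We may assume $d\leq1$. Let $(x_k)_{k\geq1}$ be dense in $X$ and put $h=f+\sum_k\xi_k\,d(\cdot,x_k)$, where the $\xi_k$ are independent and uniformly distributed on $[0,2^{-k-1}\delta]$. If $x\neq y$, then $d(x,x_k)\neq d(y,x_k)$ for some $k$, so $h(x)\neq h(y)$ almost surely. Since all orbits are infinite, $\mu$ has no atoms. Fubini's theorem now shows that $(\mu\times\mu)\{(x,y):h(x)=h(y)\}=0$ almost surely, which proves the claim.

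Consequently, for each $k\geq1$ the sets $\{\nu\in E_G(X):a_h(\nu)<2^{-k-1}\eps\}$, with $\|h-f\|<\delta$, form an open cover of $E_G(X)$. Property C and compactness give a finite open cover $W_1,\dots,W_L$ of $E_G(X)$ and functions $f_1,\dots,f_L$ with $\|f_j-f\|<\delta$ such that
\begin{equation}\label{E-sum}
\sum_{j\,:\,\mu\in W_j}a_{f_j}(\mu)<\eps/2\qquad\text{for all }\mu\in E_G(X).
\end{equation}
Shrinking this cover to a closed one and applying Urysohn's lemma, we find continuous functions $\rho_j:M(X)\to[0,2\delta]$ such that $\rho_j=2\delta$ on $E_G(X)\setminus W_j$ and $\min_j\rho_j=0$ on $E_G(X)$. For $\nu\in M(X)$ put
\[
h_\nu=\min_j\big(f_j+\rho_j(\nu)\big).
\]
The map $\nu\mapsto h_\nu$ is norm continuous, and $\|h_\nu-f\|<3\delta$. If $\mu\in E_G(X)$, then $h_\mu<f+\delta$, whereas $f_j+\rho_j(\mu)>f+\delta$ whenever $\mu\notin W_j$. So the minimum is attained only at indices with $\mu\in W_j$, and \eqref{E-sum} gives $\mu\{h_\mu=0\}<\eps/2$.

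The continuous functions $\mu\mapsto\mu(\chi_k\circ h_\mu)$ decrease to $\mu\{h_\mu=0\}$. By compactness there is thus a single $k$ with $\mu\{|h_\mu|\leq1/k\}<\eps/2$ for all $\mu\in E_G(X)$. Choose $r>0$ such that $D(\nu,\nu')<r$ implies $\|h_\nu-h_{\nu'}\|\leq1/k$, and take $\pi$ from Lemma \ref{L-key} for $r$ and $\eps/2$. The function $g(x)=h_{\pi(x)}(x)$ is continuous and lies within $3\delta$ of $f$. For every $\mu\in E_G(X)$ we have
\[
\{g=0\}\subset\{|h_\mu|\leq1/k\}\cup\{x:D(\pi(x),\mu)\geq r\},
\]
and so $g\in\mathcal O_\eps$.
\end{proof}

A minimal action on an infinite space has no finite orbits, and an action on a finite space trivially has the small boundary property. Theorem \ref{T-C} therefore contains the main theorem of \cite{KKP}. The trivial action on $[0,1]$ shows that the assumption on orbits cannot simply be omitted.

\end{document}
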